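\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal F'}

\title{Dichotomy for inseparable patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kun and Ne\v{s}et\v{r}il showed that connectivity governs the complexity of coloring the vertices of a graph so as to avoid finitely many patterns. Biconnected patterns admit a dichotomy, while connected patterns have the full power of $NP$.

We find the corresponding boundary when pairs of vertices are colored. Every problem that asks for unary and binary relations avoiding finitely many $3$-connected patterns is tractable or $NP$-complete, and this fails for biconnected patterns. For edge colorings and orientations with forbidden induced subgraphs it suffices that no pattern is separated by a vertex or by the two ends of an edge. This extends the recent dichotomies for forbidden edge-colored cliques and forbidden tournaments.

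The Sparse Incomparability Lemma does not suffice for these problems. We prove a two-dimensional substitute: a hard finite CSP stays hard when its variables are the vertices and edges of a complex that is locally tree-like. The proof combines the girth Ramsey theorem of Reiher and R\"odl with a rigidity lemma for colorings, and with an algebraic analysis of recolorings around a single vertex.
\end{abstract}

\section{Introduction and main results}

Throughout we suppose that $P\neq NP$. Many problems ask for additional relations on the input that avoid a finite list of patterns. Feder and Vardi \cite{FV} showed that these problems, which form the class SNP, represent all of $NP$ up to polynomial equivalence. By Ladner's theorem \cite{Lad} they admit no dichotomy. Finite CSPs do admit one, as Bulatov \cite{Bul} and Zhuk \cite{Zh} proved.

Kun and Ne\v{s}et\v{r}il \cite{KN} asked where the boundary between these two behaviors lies. For vertex colorings and vertex orderings they located it between connected and biconnected patterns. We locate it for arbitrary binary relations. A single rule covers both the unary and the binary case: dichotomy holds if \emph{no colored object separates a pattern}.

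Fix a finite relational type $\tau$ for the input, and an isomorphism-closed class $\mathcal P$ of two-element $\tau$-structures. A \emph{face} of a $\tau$-structure $\mathbf G$ is a single vertex, or a pair of vertices inducing a member of $\mathcal P$. The faces are the objects to be colored. Fix also a finite type $\tau'$ of unary and binary symbols. A \emph{lift} of $\mathbf G$ is an expansion by $\tau'$-relations in which the entries of every new tuple form a face. A finite set $\F$ of finite lifts, the \emph{patterns}, defines the following problem.

\medskip\noindent
\textbf{$\F$-free lift problem}

\noindent
Does a given $\tau$-structure have a lift in which no induced substructure is isomorphic to a member of $\F$?
\medskip

A nonempty $\tau$-structure is \emph{inseparable} if its Gaifman graph is connected and cannot be disconnected by deleting the vertices of a face.

\begin{theorem}\label{main}
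If every member of $\F$ is a lift of an inseparable structure, then the $\F$-free lift problem is either tractable or $NP$-complete. It is decidable which case holds.
\end{theorem}

For $\mathcal P=\emptyset$ this is the dichotomy of \cite{KN} for biconnected colored structures. Taking for $\mathcal P$ all pairs, or all adjacent pairs, gives the two parts of the next corollary. We count complete graphs as $k$-connected for every $k$. A subgraph can be forbidden by forbidding all its supergraphs on the same vertex set as induced subgraphs.

\begin{corollary}\label{cor}
Each of the following problems is tractable or $NP$-complete.
\begin{enumerate}
\item Expanding the input by arbitrary unary and binary relations so as to avoid finitely many patterns, induced or not, whose underlying $\tau$-structures are $3$-connected.
\item Coloring or orienting the edges of a graph so as to avoid finitely many induced patterns that are connected and have no separating clique of size one or two.
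\end{enumerate}
\end{corollary}

The first part describes a fragment of SNP with binary existential relations, negated input relations and inequalities. It thus violates all three restrictions that define the logic MMSNP of \cite{FV}. The connectivity in it cannot be lowered.

\begin{theorem}\label{full}
For every $L\in NP$ there is an edge-coloring problem, for graphs with a marked set of vertices, that is defined by finitely many biconnected patterns and has the following properties. The language $L$ reduces to it in polynomial time, and it reduces in polynomial time to a conjunction of instances of $L$. Hence these problems admit no dichotomy.
\end{theorem}

The closest earlier result is the dichotomy of Barsukov, Feller, Hadek and Perinti \cite{BFHP} for forbidden edge-colored \emph{cliques}. Bodirsky and Guzm\'an-Pro \cite{BG} proved a dichotomy for orientations with forbidden \emph{tournaments} and asked about other oriented graphs. Burr \cite{Burr} proved hardness for monochromatic $3$-connected patterns. Problems with forbidden cliques are closed under duplicating vertices of the input, which leaves much freedom in building gadgets. The problems of Theorem~\ref{main} are not closed under duplication, so in general they are not CSPs, even over infinite templates.

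For vertex colorings the key tool is the Sparse Incomparability Lemma (SIL), by which a hard CSP stays hard on instances of large girth \cite{FV,K}. Our main technical result, Theorem~\ref{sparse}, takes its place in dimension two. It shows that the hardness in Theorem~\ref{main} is already present in locally tree-like inputs.

\begin{theorem}\label{local}
Suppose that the problem in Theorem~\ref{main} is $NP$-complete, and let $m\ge2$. Then it remains $NP$-complete on inputs in which every inseparable induced substructure with at most $m$ vertices is a face or embeds into the underlying structure of a pattern.
\end{theorem}

Our proof does not cover relations of larger arity, or colors combined with a linear ordering. The results suggest the following question.

\begin{problem}
Is there a dichotomy for lifts of arity $r$ with $(r+1)$-connected patterns, for every $r$?
\end{problem}

Section~\ref{notions} sets up the notation and Section~\ref{examples} shows the difficulties on two examples. Theorem~\ref{full} is proved in Section~\ref{secfull}, and Theorems~\ref{main} and~\ref{local} in Section~\ref{secsparse}.

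\section{Notions and notation}\label{notions}

\paragraph{Templates.}
A \emph{shape} is a finite linearly ordered set of vertices with a family of subsets of size one or two, its \emph{faces}. A two-element face is a \emph{pair}, and both its vertices must be faces. Other vertices need not be faces. Every face has a \emph{sort}.

A \emph{template} $T$ consists of finitely many shapes, a finite set of \emph{labels} for each sort, and a set of \emph{tiles}. A tile is a shape together with a label of the right sort on each face. Every pair label $e$ has two vertex labels $\partial_1e,\partial_2e$, its \emph{ends}. If a pair $x<y$ of a tile has label $e$, then $x$ has label $\partial_1e$ and $y$ has label $\partial_2e$. We require that each sort is itself a shape (a vertex, or a pair with its vertices), and that each label, with its ends, is a tile. The number of labels is $|T|$.

Thus $T$ is a finite many-sorted structure with one relation for each shape. A \emph{homomorphism} is a sort-preserving map of labels that takes tiles to tiles. It commutes with $\partial_1$ and $\partial_2$. The power $T^n$ is formed sort by sort, and $\pi_i$ denotes the $i$th projection. A \emph{polymorphism} is a homomorphism $f:T^n\to T$. It is \emph{idempotent} if $f(x,\dots,x)=x$. A template is a \emph{core} if all its endomorphisms are bijective. Every template retracts onto a core.

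\paragraph{Hard templates.}
A \emph{weak near-unanimity} (WNU) polymorphism is an idempotent polymorphism $h$ of arity at least two with
\[
h(y,x,\dots,x)=h(x,y,x,\dots,x)=\dots=h(x,\dots,x,y).
\]
We use the CSP dichotomy in the following form.

\begin{theorem}[\cite{BJK,MM,Bul,Zh}]\label{csp}
For a core $\Gamma$ exactly one of the following holds, and it is decidable which.
\begin{enumerate}
\item $\Gamma$ has a WNU polymorphism. In this case its CSP is tractable.
\item There is a set $S$ of labels of one sort, split into two nonempty classes, such that every idempotent polymorphism preserves $S$ and acts on the classes as a projection.
\end{enumerate}
\end{theorem}

This is the usual one-sorted statement applied to the disjoint union of the sorts. Polymorphisms of that union are unrestricted on tuples of mixed sort, so they can be made symmetric there. This forces $S$ to lie in one sort.

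In the second case we call $\Gamma$ \emph{hard}, fix $S$, and let $\xi(f)$ be the coordinate onto which an idempotent $f$ projects. For an arbitrary polymorphism $f$ the map $\sigma(x)=f(x,\dots,x)$ is an automorphism, and we put $\xi(f)=\xi(\sigma^{-1}f)$. Then $\xi(f)$ does not change if $f$ is followed by an automorphism, and
\[
\xi\bigl(f(x_{u(1)},\dots,x_{u(n)})\bigr)=u(\xi(f))
\]
for every map $u$ of coordinates. On idempotent polymorphisms $\xi$ also respects composition.

\paragraph{Complexes.}
A \emph{complex} $X$ is a finite family of copies of shapes, called \emph{cells}, with vertex set $V(X)$. A face of one cell must be a face of every cell containing it, with the same sort and order. Faces count as cells. A \emph{$T$-coloring} assigns labels to the faces so that every cell becomes a tile. A \emph{$T$-labelled} complex is a complex with a distinguished $T$-coloring, always denoted by $\ell$. A set of faces is \emph{orderable} if some linear order of the vertices agrees with the order on all its pairs.

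Two vertices are \emph{adjacent} if they lie in a common cell. A nonempty vertex set is \emph{tight} if it is connected and cannot be disconnected by deleting a face. Fix an integer $m\ge2$ and call a set \emph{small} if it has at most $m$ vertices. The complex $X$ is \emph{clean over} a subcomplex $Z$ if the following hold.
\begin{enumerate}
\item[(C1)] A cell outside $Z$ meets every other cell in a face or not at all. It meets $V(Z)$ in a face of $Z$ or not at all.
\item[(C2)] For every small connected $D\subseteq V(X)\setminus V(Z)$, the set $N_Z(D)$ of its neighbors in $V(Z)$ is empty or a face of $Z$.
\item[(C3)] Every small tight set not contained in $V(Z)$ lies in a cell.
\end{enumerate}
A complex is \emph{clean} if it is clean over the empty complex.

Suppose that (C2) holds, that $A$ is a small tight set, and that $D$ is a component of $A\setminus V(Z)$. Deleting $N_Z(D)$ does not disconnect $A$, so
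\begin{equation}\label{tight}
A\subseteq D\cup N_Z(D).
\end{equation}

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(a)] Let $Z$ be a subcomplex of both $W$ and $X$, with $V(W)\cap V(X)=V(Z)$. If $X$ is clean over $Z$, then $W\cup X$ is clean over $W$.
\item[(b)] If $X$ is clean over $Y$ and $Y$ is clean over $Z$, then $X$ is clean over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions (C1) and (C2) are inherited from $X$. On a set as in \eqref{tight}, adjacency and faces are the same in $W\cup X$ as in $X$. This gives (C3).

(b) Nonempty subsets of faces are faces, and $X$ adds no faces or adjacencies inside $V(Y)$. This gives (C1) and (C3). Let $D$ be as in (C2). If $D$ misses $V(Y)$, then $N_Z(D)=N_Y(D)\cap V(Z)$ is empty or a face of $Z$. Otherwise each component of $D\setminus V(Y)$ is attached to $Y$ along a face that meets $D$. Hence $D\cap V(Y)$ is connected in $Y$ and has the same neighbors in $Z$ as $D$.
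\end{proof}

In particular, attaching new cells one at a time, each along a face or disjointly, gives a clean extension.

\section{The difficulties by two examples}\label{examples}

\begin{example}
Color the edges of a graph red and blue with no monochromatic triangle, and reject every graph that contains $K_{3,3}$.
\end{example}

All patterns are $3$-connected, and the associated CSP is Not-All-Equal SAT. To reduce from it one would like to use an edge for each variable and a triangle for each clause. However, identifying edges also identifies their ends. This can collapse the graph even if the formula has large girth \cite{BFHP}. The classical remedy is to build gadgets from Ramsey graphs \cite{Burr}. Here they must avoid $K_{3,3}$, and in general they must create no unintended copy of any pattern. This is why we work with clean complexes.

\begin{example}[\cite{BFHP}]\label{switch}
Call it a switch to exchange red and blue on all edges at one vertex. Forbid the colorings of $K_4$ that arise from a monochromatic one by switches.
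\end{example}

Switches preserve good colorings. So disjoint edges of a colorable gadget can take arbitrary colors, and a single edge cannot represent a variable. At best a gadget determines a coloring up to recolorings around single vertices. We call these recolorings \emph{moves}. Switches can be undone, but other moves may destroy information, and the proof must handle both kinds.

\section{Biconnected patterns have full power}\label{secfull}

\begin{proof}[Proof of Theorem~\ref{full}]
By \cite[Section 4.1]{KN} there is a finite set of connected vertex-colored graphs, forbidden as subgraphs, whose coloring problem $M$ has the two stated reductions with $L$. Use the same colors on edges. For each of these graphs $F$, forbid every configuration consisting of a copy of $F$ on unmarked vertices and a marked vertex $v$ joined to all of them, in which each edge $vx$ has the color that $x$ has in $F$. These patterns are biconnected.

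An input is colorable if and only if, for every marked vertex, the graph induced on its unmarked neighbors lies in $M$. Indeed, different marked vertices constrain disjoint sets of edges. So the new problem reduces to a conjunction of instances of $M$. Conversely, $M$ reduces to it by adding one marked vertex joined to all others. Finally, by \cite{Lad} we can choose $L$ neither tractable nor $NP$-hard under Turing reductions.
\end{proof}

\section{Sparse hardness in dimension two}\label{secsparse}

\subsection{Statement, outline and key ideas}

\begin{theorem}\label{sparse}
Let $\Gamma$ be a hard core template and let $m\ge2$. It is $NP$-hard to decide whether a clean complex has a $\Gamma$-coloring.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{local}]
We define a template. Its sorts are the isomorphism types of ordered faces. Its shapes are the sorts and all orderings of the $\tau$-structures underlying $\F$. The labels of a sort and the tiles of a shape are their $\F$-free lifts. Let $\Gamma$ be the core of this template.

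Order the vertices of an input $\mathbf G$ arbitrarily. The induced copies of shapes form a complex, which is $\Gamma$-colorable if and only if $\mathbf G$ has an $\F$-free lift. If $\Gamma$ is not hard, the problem is therefore tractable.

Let $\Gamma$ be hard, and increase $m$ if necessary so that all patterns are small. Given a clean complex $X$, let $\mathbf G$ be the union of the $\tau$-structures on its cells. By (C1) every cell is induced in $\mathbf G$. So an $\F$-free lift of $\mathbf G$ yields a coloring of $X$.

Faces of $X$ are faces of $\mathbf G$, and vertices adjacent in the Gaifman graph of $\mathbf G$ are adjacent in $X$. Hence every small inseparable induced substructure of $\mathbf G$ is tight in $X$ and lies in a cell. A coloring of $X$ thus defines a lift of $\mathbf G$ that contains no pattern. Theorem~\ref{sparse} gives $NP$-hardness, on inputs as in Theorem~\ref{local}.
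\end{proof}

We prove Theorem~\ref{sparse} by a reduction from graph $N$-colorability. As in \cite{BFHP}, a variable is represented by a large Ramsey complex, here labelled by $\Gamma^N$. Any coloring of it equals $g\circ\ell$ on some part, for a polymorphism $g$, and we wish to read $\xi(g)$ as the value of the variable. The difficulty is to make different parts agree when gadgets may touch only in a tree-like way.

The first ingredient is a Freezing Lemma. If all moves are reversible, then the colors far away from a complex determine its colors up to moves. The second is an alternative. Either hardness is already present around a single vertex, or certain retracts of $\Gamma^N$ that still detect $\xi$ have only reversible moves.

Moves are related to the cut-homotopies of \cite{BFHP}, with a single vertex on one side of the cut. Freezing along trees in the absence of folds goes back to Brightwell and Winkler \cite{BW}.

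\subsection{Ramsey systems without short cycles}

Call a sequence of graphs a \emph{forest of copies} if each member meets the union of its predecessors in at most one vertex, or in one edge that it shares with a predecessor. The following is the ordered girth Ramsey theorem of Reiher and R\"odl \cite{RR}; see \cite[Theorem 3.1]{RRS}.

\begin{theorem}\label{girth}
For every ordered graph $F$ and all $k,n$ there is an ordered graph with a system of induced ordered copies of $F$ such that every $k$-coloring of the edges makes some copy monochromatic, and any at most $n$ copies belong to a forest of copies from the system.
\end{theorem}

We also use the theorem of Erd\H{o}s and Hajnal \cite{EH} that there are uniform hypergraphs, of any uniformity at least two, with arbitrarily large girth and chromatic number.

Let $U$ be a finite ordered set in which some points and two-element sets are \emph{marked} and carry a \emph{type}. The points of a marked two-element set are marked, and its type determines the types of its first and second point.

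\begin{lemma}\label{ramsey}
For every $k$ there is an ordered set with marked typed subsets, which is a union of copies of $U$ with the following properties. Here two points are adjacent if they lie in a common copy.
\begin{enumerate}
\item[(R1)] For every $k$-coloring of the marked sets there is a copy in which the color depends only on the type.
\item[(R2)] Two copies are disjoint or meet in a set marked in both.
\item[(R3)] A small set not contained in a copy is disconnected, or becomes disconnected when a marked set is deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
First we achieve (R1) for one type. For a type of points that occurs at least twice, take an Erd\H{o}s--Hajnal hypergraph of girth greater than $m^2$ and chromatic number greater than $k$, and order its vertices. Place the points of this type increasingly on each hyperedge.

For a type of two-element sets, apply Theorem~\ref{girth} with $n=m^2$ to the graph they form. Split each vertex according to the type it has in the copies through it. A shared edge remains shared, because the order determines the types of its ends. So forests of copies remain forests.

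In both cases complete each copy to a copy of $U$ by private points, and extend the order. Then (R2) holds.

Let $A$ be a small set not contained in a copy. Choose a copy through each point of $A$ and through each two adjacent points of $A$. These copies belong to a sequence $U_1,U_2,\dots$ in which each $t_j=U_j\cap\bigcup_{i<j}U_i$ is empty or is a marked set contained in a predecessor. Take the least $j$ with $A\subseteq\bigcup_{i\le j}U_i$. The first copy that contains two given adjacent points of $A$ has index at most $j$. Hence $t_j$ separates the nonempty sets $(A\cap U_j)\setminus t_j$ and $A\setminus U_j$. This proves (R3).

Now treat the types in turn, applying each step to the whole output of the previous one, and take the copies of $U$ inside the copies so obtained. Properties (R1) and (R2) clearly compose. For (R3), a small set is either separated by the last step, or lies in one copy of the previous output. By (R2) the other copies add no adjacencies inside that copy, so induction applies.
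\end{proof}

Next we keep a subcomplex fixed. Let $B$ be a labelled complex, clean over $Z$, and let $U=V(B)\setminus V(Z)$. Mark an orderable set of faces inside $U$, with types as above that determine their labels, and order $U$ accordingly. Extend each copy of $U$ from Lemma~\ref{ramsey} to a copy of $B$, using the same $Z$ for all. We call the union a \emph{Ramsey extension of $B$ over $Z$}.

\begin{lemma}\label{over}
The Ramsey extension is a labelled complex, clean over $Z$, in each of the following cases.
\begin{enumerate}
\item[(a)] All marked faces are at distance greater than $m$ from $Z$.
\item[(b)] Only vertices are marked. Each marked $u$ forms a pair with some $z(u)\in V(Z)$, and the type of $u$ determines $z(u)$ and the label and order of this pair. Moreover, $N_Z(D)=\{z(u)\}$ for every small connected $D\subseteq U$ containing $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
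Cells of different copies meet inside a face of $Z$, a marked face, or a pair $\{u,z(u)\}$. Each of these is a face with the same label in both copies. So the union is a labelled complex satisfying (C1), and no copy gains faces or adjacencies from the others.

Let $D$ be a small connected set outside $Z$. If it lies in one copy, then (C2) for $D$, and (C3) for the sets in \eqref{tight}, are inherited from $B$.

Suppose that $D$ lies in no copy. Then every component of its intersection with a copy contains a marked vertex. In case (a) we get $N_Z(D)=\emptyset$. In case (b) these components are chained together by marked vertices, so $N_Z(D)=\{z(u)\}$ for all marked $u\in D$. This proves (C2). By (R3) some marked face $t$ disconnects $D$. Then $t\cup N_Z(D)$ is a face, and it disconnects every set between $D$ and $D\cup N_Z(D)$. By \eqref{tight} no small tight set has $D$ as a component outside $Z$. This proves (C3).
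\end{proof}

\subsection{The Freezing Lemma}

A \emph{half-label} at a vertex label $a$ is a couple $(e,p)$ with $p\in\{1,2\}$ and $\partial_pe=a$. A \emph{move} $\mu$ from $a$ to a label $a'$ assigns a pair label $\mu_p(e)$ to each half-label $(e,p)$ at $a$, subject to the following condition. Take any tile and any vertex $x$ of it with label $a$. Relabel $x$ by $a'$, and relabel each pair through $x$ by $\mu_p(e)$, where $e$ is its label and $x$ is its $p$th vertex. The result must be a tile.

A move can be applied at a vertex of color $a$ in any colored complex, and moves can be composed. Extend $\mu_1$ and $\mu_2$ by the identity to all pair labels. Let $\hat\mu$ send $a$ to $a'$, fix the other vertex labels, and act as $\mu_2\mu_1$ on pair labels. This is an endomorphism: its effect on a tile is that of applying $\mu$ at all vertices with label $a$, in increasing order.

The move is \emph{reversible} if $\hat\mu$ is bijective. Equivalently, $a'=a$ and $\mu_1,\mu_2$ are permutations. Then a power of $\mu$ is an inverse move. A template is \emph{reversible} if all its moves are. Every core is reversible.

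\begin{lemma}\label{fold}
Let $e,e'$ be pair labels of a reversible template. If replacing one occurrence of $e$ by $e'$ in a tile always gives a tile, then $e=e'$.
\end{lemma}

\begin{proof}
The two labels have the same ends. Put $\mu_1(e)=e'$ and change nothing else. Occurrences can be replaced one at a time, so this is a move from $\partial_1e$ to itself. As $\mu_1$ is injective, $e=e'$.
\end{proof}

\begin{lemma}[Freezing Lemma]\label{freeze}
Let $T$ be reversible and let $Z$ be a $T$-labelled complex. There is a $T$-labelled complex $B$, clean over $Z$, with an orderable set of faces at distance greater than $m$ from $Z$, closed under taking nonempty subsets, that has the following property. If a $T$-coloring $c$ of $B$ agrees with $\ell$ on these faces, then there are moves, one at each vertex face of $Z$, whose application in any order turns $c|_Z$ into $\ell|_Z$.
\end{lemma}

We call $B$ a \emph{collar} of $Z$, and the distant set of faces its \emph{rim}.

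\begin{proof}
Call a face \emph{correct} if its color equals its label. We first build one layer. This is a complex $Z^+$, clean over $Z$, for which the conclusion holds with the rim consisting of all faces disjoint from $V(Z)$, apart from the distance condition.

To \emph{saturate} a face $t$ means the following: for every tile and every face of it with label $\ell(t)$, attach a new copy of the tile by identifying that face with $t$. A \emph{spoke} is a pair with exactly one vertex in $Z$. We extend $Z$ in three steps.
\begin{enumerate}
\item Saturate all vertex faces of $Z$. The spokes created are \emph{free}.
\item Saturate all pairs of $Z$. The spokes created have \emph{depth} $0$.
\item For $d=0,\dots,m-1$, saturate all spokes of depth $d$. The spokes created have depth $d+1$.
\end{enumerate}
The result $B_0$ is clean over $Z$. Each attached tile contains at most one earlier vertex outside $Z$, so the faces disjoint from $V(Z)$ are orderable. Fix such an order.

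Mark the outer vertices of the free spokes and of the spokes of depth $m$. The type of a marked vertex consists of the other vertex $v$ of its spoke and the half-label of the spoke at $v$. A small connected set outside $Z$ that contains a marked vertex cannot reach a vertex created in step 2. Its only neighbor in $Z$ is therefore $v$, and Lemma~\ref{over}(b) applies. Let $Z^+$ be the Ramsey extension for $|T|$ colors. Its faces disjoint from $V(Z)$ are still orderable.

Let $c$ be a coloring of $Z^+$ in which all faces disjoint from $V(Z)$ are correct. Give each marked vertex the color of its spoke, and pass to a copy of $B_0$ given by (R1). For a vertex face $v$ of $Z$, the colors of the free spokes and of the spokes of depth $m$ at $v$ are now given by one function $\mu^v$ of the half-label. The tiles of step 1 show that $\mu^v$ is a move from $\ell(v)$ to $c(v)$. It is reversible, so $v$ is correct.

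Apply the inverse of $\mu^v$ at every $v$, in any order. All spokes of depth $m$ in the chosen copy become correct. Suppose that those of depth $d+1$ are correct, and let $t$ be a spoke of depth $d$. In every tile attached to $t$, all faces other than $t$ are correct. By Lemma~\ref{fold}, $t$ is correct. So the spokes of depth $0$ are correct, and the same argument shows that the pairs of $Z$ are correct. This completes the layer.

Now put $Z_0=Z$, and let $Z_{i+1}$ consist of the faces of $Z_i^+$ disjoint from $V(Z_i)$. Let $B=Z_0^+\cup\dots\cup Z_m^+$, with rim $Z_{m+1}$. It is clean over $Z$ by Lemma~\ref{glue}, and the rim is at distance at least $m+1$ from $Z$. If the rim is correct, we correct $Z_m,\dots,Z_0$ in turn. Only the last round changes colors in $Z$.
\end{proof}

\subsection{A hard link or reversible retracts}

Let $\Gamma$ be a hard core and $a$ a vertex label. The \emph{link} $\Lambda_a$ is the following template without pairs. Its labels are the half-labels $(e,p)$ at $a$. The sort of such a label records the sort of $e$, the position $p$, and the other end of $e$.

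Take a tile of $\Gamma$ with at least two vertices, choose a vertex $x$ with label $a$, and erase the labels of the pairs through $x$. Each partially labelled shape obtained in this way gives a shape of $\Lambda_a$. Its vertices are those other than $x$, and its faces are the vertices that form a pair with $x$. Its tiles are the ways of filling in the erased labels to get a tile of $\Gamma$.

Endomorphisms of $\Lambda_a$ are precisely the moves of $\Gamma$ from $a$ to $a$. Hence $\Lambda_a$ is a core. A link without labels is regarded as not hard.

A label of $\Gamma^N$ is \emph{diagonal} if all its coordinates agree. For an $N$-ary polymorphism $f$, let $f^{[i]}$ be the endomorphism of $\Gamma^N$ that replaces the $i$th coordinate of $x$ by $f(x)$. The maps $f^{[i]}$ with $f$ idempotent and $\xi(f)=i$ form a monoid $\mathcal E_i$. Choose $\rho_i\in\mathcal E_i$ whose image $C_i$ has minimum size. Passing to a power, we may assume that $\rho_i$ is the identity on $C_i$.

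The set $C_i$ contains the diagonal. We make it a template whose tiles are the tiles of $\Gamma^N$ with all labels in $C_i$. We refine its sorts and shapes so that they record all coordinates except the $i$th. Thus moves of $C_i$ change only the $i$th coordinate.

\begin{lemma}\label{detect}
Let $g$ be an $N$-ary polymorphism, and let $\varphi_g$ be the restriction of $\rho_ig^{[i]}$ to $C_i$.
\begin{enumerate}
\item[(a)] If $g$ is idempotent and $\xi(g)=i$, then $\varphi_g$ is bijective.
\item[(b)] If $\varphi_g$ is bijective, then $\xi(g)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\varphi_g\rho_i\in\mathcal E_i$ and the minimality of $C_i$. For (b) write $g=\sigma g'$, where $\sigma$ is an automorphism and $g'$ is idempotent. Define the polymorphism
\[
f(x)=\pi_i\varphi_g^{-1}\rho_i(x_1,\dots,\sigma x_i,\dots,x_N).
\]
Then $f\,g'^{[i]}\rho_i=\pi_i\rho_i$. Evaluating on the diagonal shows that $f$ is idempotent. The value of $\xi$ on the left side is $\xi(f)$ if $\xi(f)\ne i$, and $\xi(g')$ otherwise. On the right side it is $i$. So $\xi(g)=\xi(g')=i$.
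\end{proof}

\begin{proposition}\label{alternative}
If no link of $\Gamma$ is hard and $N$ is sufficiently large, then all $C_i$ are reversible.
\end{proposition}

\begin{proof}
We treat $C=C_1$ and write $\rho=\rho_1$. Let $J=\{2,\dots,N\}$, and call the coordinates in $J$ the \emph{tail} of a label. Fix $\alpha,\beta\in S$ from different classes. Suppose that $\mu$ is an irreversible move of $C$ from $a$ to $a'$.

\emph{Step 1. We may assume that $\mu$ fixes the diagonal}, meaning that it changes no diagonal tile. This is automatic unless $a$ is diagonal. In that case the first coordinate of $\mu$ on diagonal half-labels is a move $\kappa$ of $\Gamma$. It is reversible, so $a'=a$. Applying $\kappa^{-1}$ to the first coordinate and then $\rho$ is a move $\nu$ of $C$. The move $\nu\mu$ fixes the diagonal. It is irreversible, since $\mu_1$ or $\mu_2$ is not injective.

For a move $\nu$ that fixes the diagonal, $\pi_1\hat\nu\rho$ is an idempotent polymorphism. Put $\zeta(\nu)=\xi(\pi_1\hat\nu\rho)$. By Lemma~\ref{detect}(a), $j_0=\zeta(\mu)$ lies in $J$.

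\emph{Step 2. The labels $\alpha,\beta$ are pair labels, and the tail of $a$ is constant.} Let $y\in\{\alpha,\beta\}^J$ and choose $x\in\{\alpha,\beta\}$ different from $y_{j_0}$. Then $\hat\mu$ changes the class of the first coordinate of $\rho(x,y)$. So $\hat\mu$ changes a label with tail $y$, for each of these $2^{N-1}>2$ tails.

It changes at most one vertex label, so $\alpha$ and $\beta$ are pair labels. Consequently the tail of $a$ is $\partial_1y$ or $\partial_2y$ for every such $y$. If $\partial_p\alpha\ne\partial_p\beta$, then position $p$ accounts for at most one $y$. Hence the tail of $a$ equals $\partial_py$ for some $p$ with $\partial_p\alpha=\partial_p\beta$, and it is constant.

\emph{Step 3. Conjugate moves.} For $j\in J$ let $\theta$ exchange the coordinates $j_0$ and $j$, and let $\omega$ be the restriction of $\rho\theta$ to $C$. Since $\omega^2\rho=\rho(\theta\rho\theta)\rho\in\mathcal E_1$, the map $\omega$ is a bijection. Both $\omega$ and its inverse, which is a power of it, preserve tiles, fix the diagonal and act as $\theta$ on tails. They also preserve $C\cap S^N$ and the class of the first coordinate there.

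So $\mu^j=\omega\mu\omega^{-1}$ is a move of $C$ that fixes the diagonal, and $\zeta(\mu^j)=j$. It goes from $\omega a$ to $\omega a'$, and by Step 2 both have the same tail as $a$. Hence there is a set $I\subseteq J$ of size at least $|J|/|\Gamma|^2$ such that all $\mu^j$ with $j\in I$ go from the same $b$ to the same $b'$.

\emph{Step 4. Combining moves.} Fix in advance a WNU polymorphism for every link. Let $h$ be the one for $\Lambda_{\pi_1b'}$, and let $q$ be its arity. For $\mathbf j=(j_1,\dots,j_q)\in I^q$ and a half-label $(e,p)$ at $b$, where $e$ has tail $y$, put
\[
\mu^{\mathbf j}_p(e)=\rho\bigl(h(\pi_1\mu^{j_1}_p(e),\dots,\pi_1\mu^{j_q}_p(e)),\,y\bigr).
\]
This is a move from $b$ to $b'$. Indeed, the $q$ moves applied at one vertex of a tile give tiles that differ only on the pairs through that vertex, and $h$ combines their first coordinates into a tile of $\Gamma$. The move fixes the diagonal because $h$ is idempotent. Write $\zeta(\mathbf j)=\zeta(\mu^{\mathbf j})$.

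Given $y\in\{\alpha,\beta\}^J$, set $y_1=\alpha$. The \emph{trace} of $j\in I$ is the restriction of $(\mu^j_1,\mu^j_2)$ to the labels with tail $y$. There are at most $M=|\Gamma|^{2|\Gamma|}$ traces, independently of $N$. The label $\widehat{\mu^{\mathbf j}}\rho(\alpha,y)$ is determined by the traces of $j_1,\dots,j_q$, and its first coordinate lies in the class of $y_{\zeta(\mathbf j)}$. The identities of $h$ therefore give the following.
\begin{enumerate}
\item[(i)] If all entries of $\mathbf j$ have the same trace, then $y_{\zeta(\mathbf j)}=y_{j_1}$.
\item[(ii)] If each of $\mathbf j,\mathbf j'$ has $q-1$ entries of trace $P$ and a remaining entry of trace $P'$, then $y_{\zeta(\mathbf j)}=y_{\zeta(\mathbf j')}$.
\end{enumerate}

\emph{Step 5. The contradiction.} Consider a random $n$-element subset $I_0$ of $I$. The expected number of increasing tuples $\mathbf j$ from $I_0$ for which $\zeta(\mathbf j)$ lies in $I_0$ but is not an entry of $\mathbf j$ is at most $n^{q+1}/(|I|-q)$. For large $N$ some $I_0$ has no such tuple. Taking $n$ large first, Ramsey's theorem gives $I'\subseteq I_0$ of size $2qM^2$ with one of two properties. Either $\zeta(\mathbf j)\notin I'$ for all increasing $\mathbf j$ from $I'$, or there is an $s$ with $\zeta(\mathbf j)=j_s$ for all of them.

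In the first case let $y$ be $\beta$ on $I'$ and $\alpha$ elsewhere. Some $q$ elements of $I'$ have the same trace. By (i) their increasing tuple satisfies $y_{\zeta(\mathbf j)}=\beta$, so $\zeta(\mathbf j)\in I'$. This is a contradiction.

In the second case split $I'$ into consecutive blocks of two, and let $y$ take the values $\alpha,\beta$ on each block. Some $q$ blocks have the same two traces, in the same order. Choose the $\beta$-index from one of these blocks and the $\alpha$-index from each of the others. Then $y_{\zeta(\mathbf j)}=\beta$ exactly when the exceptional block is the $s$th. This contradicts (ii).
\end{proof}

\subsection{The proof of the sparse hardness theorem}

Suppose first that $\Gamma$ has no hard link. Fix $N\ge3$ as in Proposition~\ref{alternative}. Let $K$ be the disjoint union of all tiles of $\Gamma^N$. Mark all its faces, with labels as types. Let $Z$ be its Ramsey extension over the empty complex, for a sufficiently large number $k$ of colors depending only on $\Gamma$ and $N$. Then $Z$ is clean.

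Call a function on the faces of $Z$ \emph{uniform} on a copy of $K$ if there it depends only on the label. On such a copy, a uniform $\Gamma$-coloring has the form $g\circ\ell$ for a polymorphism $g$.

Let $k_0$ exceed the number of moves of every $C_i$. We say that a $\Gamma$-coloring $c$ of $Z$ \emph{points to} $i$ if there is an auxiliary $k_0$-coloring of the vertex faces such that $\xi(g)=i$ on every copy of $K$ where both colorings are uniform. By (R1), applied to $c$ and two auxiliary colorings together, $c$ points to at most one index.

\begin{proposition}\label{gadget}
There is a complex $E$, clean over the disjoint union of two copies $Z_1,Z_2$ of $Z$, with the following properties.
\begin{enumerate}
\item For all $i_1\ne i_2$, some $\Gamma$-coloring of $E$ equals $\pi_{i_s}\circ\ell$ on $Z_s$ for $s=1,2$.
\item For every $\Gamma$-coloring of $E$ there are $i_1\ne i_2$ such that its restriction to $Z_s$ points to $i_s$ for $s=1,2$.
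\end{enumerate}
\end{proposition}

\begin{proof}
For each $s$ and $i$, the faces of $Z_s$ with labels in $C_i$ form a $C_i$-labelled complex. Attach a collar $B_{s,i}$ to it.

Let $R$ be the set of all $(i_1,i_2)\in\{1,\dots,N\}^2$ with $i_1\neq i_2$. Define $\iota_s:\Gamma^N\to\Gamma^R$ by $\iota_s(x)_{(i_1,i_2)}=x_{i_s}$. Through $\iota_s$ we regard $Z_s$ and its collars as $\Gamma^R$-labelled. Add a disjoint copy of every tile of $\Gamma^R$. Mark the faces of these tiles and of all rims, with their $\Gamma^R$-labels as types. Let $E$ be the Ramsey extension over $Z_1\cup Z_2$ for $|\Gamma|$ colors. It is clean over $Z_1\cup Z_2$ by Lemmas~\ref{glue} and~\ref{over}(a). Projecting its labels to the coordinate $(i_1,i_2)$ proves the first assertion.

Let $c$ be a $\Gamma$-coloring of $E$. In some copy the color of a marked face is a function $f$ of its label. The added tiles show that $f$ is a polymorphism. After following $c$ by an automorphism, which does not affect where it points, we may assume that $f$ is idempotent. Let $(i_1,i_2)=\xi(f)$.

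Fix $s$, and put $i=i_s$ and $f_s=f\iota_s$. Then $\xi(f_s)=i$, so $\varphi_{f_s}$ has an inverse $\psi$ by Lemma~\ref{detect}(a). Consider $B_{s,i}$ in the chosen copy, with its $C_i$-labels $\ell$. For each face $t$, replace the $i$th coordinate of $\ell(t)$ by $c(t)$ and then apply $\psi\rho_i$. This gives a $C_i$-coloring that agrees with $\ell$ on the rim. The Freezing Lemma provides a reversible move at each vertex of $Z_s$ with label in $C_i$. Use this move as the auxiliary color, and use one further color on the other vertex faces.

Take a copy of $K$ in $Z_s$ on which $c=g\circ\ell$ and on which the move at a vertex with label $a$ is a fixed $\nu^a$. Every label of $C_i$ occurs in this copy. So for all vertex labels $a$ and pair labels $e$ of $C_i$ we have
\[
\psi\varphi_g(a)=a,\qquad \nu^{\partial_2e}_2\,\nu^{\partial_1e}_1\,\psi\varphi_g(e)=e.
\]
By the first identity, two pair labels with the same image under $\varphi_g$ have the same ends. By the second they are then equal. Thus $\varphi_g$ is bijective, and $\xi(g)=i$ by Lemma~\ref{detect}(b).
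\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
We reduce from $N$-colorability of a graph $H$ without isolated vertices.

\emph{Case 1: no link of $\Gamma$ is hard.} Take disjoint copies $Z_u$ of $Z$ for $u\in V(H)$. For each edge $uv$ attach a new copy of $E$ to $Z_u\cup Z_v$. The resulting complex $X$ has size linear in $H$, and it is clean by Lemma~\ref{glue}. By Proposition~\ref{gadget} a proper $N$-coloring of $H$ gives a $\Gamma$-coloring of $X$. Conversely, a $\Gamma$-coloring of $X$ points to exactly one index on each $Z_u$, and these indices properly color $H$.

\emph{Case 2: some link $\Lambda=\Lambda_a$ is hard.} The core $\Lambda$ has no pairs, so it has no hard link. Carry out the construction of Case 1 for $\Lambda$. From now on $N$, $K$, $Z$, $E$, $X$ and $\xi$ refer to $\Lambda$.

Add one new vertex $z$. Replace each cell of $X$ by the shape of $\Gamma$ from which it arose, with $z$ as the distinguished vertex. This gives a complex $X^*$, and each subcomplex $Y$ of $X$ gives a subcomplex $Y^*$. The shapes of $\Lambda$ prescribe labels for $z$ and for all faces avoiding $z$. We call these faces the \emph{background}. The $\Lambda$-colorings of $Y$ are exactly the $\Gamma$-colorings of $Y^*$ with the prescribed background.

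Two cells of $X$ meet in at most one vertex $y$, which is a face of the same sort in both. So the new cells meet in $\{z\}$ or in the pair $\{z,y\}$, and their prescribed labels agree. If $A$ is tight in $X^*$, then $A\setminus\{z\}$ is empty or tight in $X$. Hence $X^*$ is clean.

For each copy of $E$ in $X$ we now freeze the background of $E^*$. Take a collar of this $\Gamma$-labelled complex, which exists since $\Gamma$ is a core. Add disjoint copies of all tiles of $\Gamma$, and mark their faces and the rim, with labels as types. Attach to $X^*$ the Ramsey extension over the background of $E^*$ for $|\Gamma|$ colors. The final complex is clean and has size linear in $H$. If $H$ is $N$-colorable, then it is $\Gamma$-colorable: use a $\Lambda$-coloring of $X$, and the labels everywhere else.

Conversely, let $c$ be a $\Gamma$-coloring of the final complex, and consider a copy of $E$. By (R1), $c$ agrees on one of its rims with an endomorphism of $\Gamma$ applied to the labels. This endomorphism is an automorphism. By the Freezing Lemma, its inverse followed by reversible moves turns $c|_{E^*}$ into a coloring with the prescribed background. We obtain a $\Lambda$-coloring $c_E$ of $E$, which points to different indices on the two copies of $Z$ in $E$. It remains to show that $c_E$ and $c_{E'}$ point to the same index on $Z_u$ when two copies $E,E'$ share $Z_u$.

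On $Z_u^*$ the two corrected colorings differ by a sequence of automorphisms and reversible moves. This sequence acts on each face separately and preserves the background. It can be applied to any coloring of a cell with that background. So it defines, for each face $y$ of $Z_u$, a permutation $\delta_y$ of the $\Lambda$-labels of its sort. These permutations take tiles to tiles on every cell, and $c_{E'}(y)=\delta_y(c_E(y))$.

Since $k$ is large, there is a copy of $K$ in $Z_u$ on which $c_E$, $c_{E'}$, their auxiliary colorings and $y\mapsto\delta_y$ are all uniform. Let $g,g'$ be the corresponding polymorphisms, and let $\delta_\lambda$ be the permutation on faces with label $\lambda\in\Lambda^N$. Then $D(x,\lambda)=\delta_\lambda(x)$ is an $(N+1)$-ary polymorphism of $\Lambda$, and
\[
g'(\lambda)=D(g(\lambda),\lambda).
\]
Follow $g$ and $g'$ by automorphisms that make them idempotent, and absorb these automorphisms into the $\delta_\lambda$. Then $D$ is idempotent too. The map $(x,\lambda)\mapsto(D(x,\lambda),\lambda)$ is bijective, so a positive power of it is the identity. This forces $\xi(D)$ to be the coordinate $x$. Therefore $\xi(g')=\xi(g)$, and the two colorings point to the same index. These indices form a proper $N$-coloring of $H$.
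\end{proof}

\begin{thebibliography}{99}
\bibitem{BFHP} A. Barsukov, R. Feller, M. Hadek and D. Perinti, Cut-homotopies and the complexity of edge-coloring problems, arXiv:2607.09631.
\bibitem{BG} M. Bodirsky and S. Guzm\'an-Pro, Forbidden tournaments and the orientation completion problem, arXiv:2309.08327.
\bibitem{BW} G. Brightwell and P. Winkler, Gibbs measures and dismantlable graphs, J. Combin. Theory Ser. B 78 (2000).
\bibitem{Bul} A. Bulatov, A dichotomy theorem for nonuniform CSPs, FOCS 2017.
\bibitem{BJK} A. Bulatov, P. Jeavons and A. Krokhin, Classifying the complexity of constraints using finite algebras, SIAM J. Comput. 34 (2005).
\bibitem{Burr} S. Burr, On the computational complexity of Ramsey-type problems, in: Mathematics of Ramsey Theory, Springer, 1990.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, Acta Math. Acad. Sci. Hungar. 17 (1966).
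\bibitem{FV} T. Feder and M. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction, SIAM J. Comput. 28 (1998).
\bibitem{K} G. Kun, Constraints, MMSNP and expander relational structures, Combinatorica 33 (2013).
\bibitem{KN} G. Kun and J. Ne\v{s}et\v{r}il, Dichotomy for orderings?, SODA 2026, arXiv:2504.13268.
\bibitem{Lad} R. Ladner, On the structure of polynomial time reducibility, J. ACM 22 (1975).
\bibitem{MM} M. Mar\'oti and R. McKenzie, Existence theorems for weakly symmetric operations, Algebra Universalis 59 (2008).
\bibitem{RR} C. Reiher and V. R\"odl, The girth Ramsey theorem, arXiv:2308.15589.
\bibitem{RRS} C. Reiher, V. R\"odl and M. Schacht, Unavoidable subgraphs in Ramsey graphs, arXiv:2502.09830.
\bibitem{Zh} D. Zhuk, A proof of the CSP dichotomy conjecture, J. ACM 67 (2020).
\end{thebibliography}

\end{document}
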